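\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}

\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\arr}{arr}
\newcommand{\tcf}{\mathtt{TC}}
\newcommand{\rc}[1]{\overrightarrow{#1}}
\newcommand{\lc}[1]{\overleftarrow{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Making Restless Temporal Betweenness Computation\\ Static and Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brunelli, Crescenzi, and Viennot [arXiv 2025] showed that the betweenness of all nodes of a temporal graph with $n$ nodes and $M$ temporal edges can be computed in time $O(nM)$. Their result holds for \textit{restless} walks (that is, walks that wait a bounded time at each node) and for a large family of optimality criteria, which includes shortest, foremost, and fastest walks. We give a simpler proof of it, with the same generality and the same time and space bounds. If the edges leaving a node are greedily cut into blocks, then the possible continuations of a walk form a suffix of one block and a prefix of the next. This yields a static acyclic graph with at most $8M$ arcs whose source-to-sink paths are in bijection with the restless walks, and the two passes of Brandes' algorithm on this graph give the betweenness. The proof takes about one page, needs no dynamic data structure, and treats all criteria and all waiting bounds at once.
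\end{abstract}

\section{Introduction}
\label{sec:introduction}

Since the work of Freeman~\cite{Freeman}, a standard way to rank the nodes of a network has been by \textit{betweenness centrality}, that is, by the share of optimal paths that go through them. In a static graph with $n$ nodes and $m$ edges, Brandes~\cite{Brandes} computes all these values in time $O(nm)$. For each source, a forward pass counts optimal paths and a backward pass collects their contributions.

In a \textit{temporal graph}, each of the $M$ edges has a departure time and an arrival time, and a walk must take its edges in chronological order. A walk may then be optimal because it has few edges (\textit{shortest}), because it arrives early (\textit{foremost}), or because it takes little time (\textit{fastest}). Bu\ss\ et al~\cite{Buss} gave an $O(n^3T^2)$ algorithm for shortest and shortest foremost paths, where $T$ is the number of time steps, and proved \#P-hardness for foremost and fastest paths. One may also forbid waiting more than $\beta$ time units at a node. Finding such a \textit{restless} path is NP-hard~\cite{Casteigts}, so restless betweenness is defined through walks, and Rymar et al~\cite{Rymar} computed it in time $O(n^2MT^2)$ for the shortest criterion. The main result of Brunelli, Crescenzi, and Viennot~\cite{BCV} is that time $O(M)$ per source, and hence $O(nM)$ overall, suffices for every $\beta\le\infty$ and every criterion in a general cost framework. This paper proves that result again, in two steps.

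\begin{itemize}
\item We build, in time $O(M)$, a static acyclic graph in which every restless walk is represented by exactly one path (Lemma~\ref{lem:expansion}). Its vertices and arcs depend neither on the source nor on the criterion.

\item We run a Brandes-style computation on this graph (Theorem~\ref{thm:main}). This gives the restless bounds of~\cite{BCV} for their whole framework. The bounds in their Theorems~6 and~8 are the special cases of shortest foremost and shortest walks with $\beta=\infty$.
\end{itemize}

The two proofs face the same obstacle: there may be $\Theta(M^2)$ pairs of edges that can be consecutive in a walk. In~\cite{BCV}, the pairs used by optimal walks are compressed while the costs are being computed. In the restless case, each node keeps a list of interval quintuples, each with its own list of predecessors. These are trimmed, extended, or discarded according to the cost of each new edge, a finalisation procedure extracts the counts from them, and the backward phase maintains a sum over a moving interval. We instead compress \emph{all} the pairs, before looking at any cost. Waiting constraints and optimality then never interact, and none of this bookkeeping is needed. The intermediate phase of~\cite{BCV} and its separate non-restless algorithms disappear as well. Our proof thus goes through a different algorithm, and it uses no result of~\cite{BCV}.

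\section{Related work}

We discuss only the work that bears on our proof, and refer to~\cite{BCV} for temporal centrality in general. Optimal restless walks from one source were computed in time $O(M\log M)$ by Bentert et al~\cite{Bentert}, and in linear time from sorted input by Brunelli and Viennot~\cite{BV}, who introduced the interval lists on which~\cite{BCV} builds. Naima~\cite{Naima} computed the shortest restless betweenness in time $O(nMT+n^2T)$. When waiting is unrestricted, a static expansion of linear size is classical: one chain per node represents waiting (see, e.g.,~\cite{Wu}). The idea of running Brandes' algorithm on a static expansion appears in~\cite{Buss}, and a related transformation is used in~\cite{Zhang}. Waiting bounds are captured by the event graph~\cite{Kivela}, which has an arc for each pair of edges that can be consecutive, and so may have quadratic size.

Splitting a window into a block suffix and a block prefix is the trick of van Herk~\cite{vanHerk} and of Gil and Werman~\cite{GilWerman} for sliding-window minima (see~\cite{Maslen} for related methods). Replacing many arcs by a few auxiliary vertices is also a known technique~\cite{Feder,Bannach}. Our contribution is to combine these ideas into a linear-size expansion that respects waiting bounds and preserves the number of walks. We are not aware of an earlier expansion with these properties, nor of another proof of the restless result of~\cite{BCV}.

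\section{Basic definitions and results}
\label{sec:preliminaries}

The model and the cost framework are those of~\cite{BCV}. The two statements of this section are proved in Appendix~\ref{sec:proofs1}.

\medskip\noindent\textbf{Temporal graphs.} A \textit{temporal graph} $G=(V,E,\beta)$ has $n$ nodes, $M$ temporal edges, and a maximum waiting time $\beta\in\mathbb{N}\cup\{\infty\}$. A \textit{temporal edge} (or simply edge) $e=(u,v,\tau,\lambda)$, with $\lambda>0$, leaves its \textit{tail} $u$ at time $\dep(e)=\tau$ and reaches its \textit{head} $v$ at time $\arr(e)=\tau+\lambda$. We discard isolated nodes, so that $n\le 2M$.

\medskip\noindent\textbf{Temporal graph representation.} As in~\cite{BCV}, the input lists $E$ twice, once sorted by arrival time and once by departure time, with pointers between the two lists. Also as in~\cite{BCV}, a number or a cost takes unit space, and an operation on numbers or costs takes unit time. We write $D_v$ for the list of the edges with tail $v$, sorted by departure time.

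\medskip\noindent\textbf{Temporal walks.} For an edge $e$ with head $v$, let
\[
X_e=\{f\in D_v:\ \arr(e)\le\dep(f)\le\arr(e)+\beta\}
\]
be the set of the edges that \textit{extend} $e$. An \textit{$st$-walk} is a non-empty sequence $W=\langle e_1,\dots,e_k\rangle$ in which $e_1$ has tail $s$, $e_k$ has head $t$, and each $e_{i+1}$ extends $e_i$. We set $\dep(W)=\dep(e_1)$, $\arr(W)=\arr(e_k)$, and $|W|=k$. The \textit{inner nodes} of $W$ are the tails of $e_2,\dots,e_k$. Departure times strictly increase along a walk, so nodes may be repeated but edges may not.

\medskip\noindent\textbf{Optimality criteria.} A \textit{criterion} consists of two totally ordered sets $\mathcal{C}$ and $\mathcal{C}^F$ (both orders are written $\preceq$), edge costs $\gamma:E\to\mathcal{C}$, a binary operation $\oplus$ on $\mathcal{C}$, and a function $\tcf:E\times\mathcal{C}\to\mathcal{C}^F$. The only requirement is that, for every edge $e$, the maps
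\[
c\mapsto c\oplus\gamma(e)\qquad\text{and}\qquad c\mapsto\tcf(e,c)
\]
are strictly increasing. This is ensured by the isotonicity and increasing properties assumed in~\cite{BCV}. The \textit{target cost} of $\langle e_1,\dots,e_k\rangle$ is $\tcf(e_k,\gamma(e_1)\oplus\dots\oplus\gamma(e_k))$, with $\oplus$ evaluated from left to right. An $st$-walk is \textit{optimal} if no $st$-walk has smaller target cost.

The seven usual criteria minimise the pair $(p\arr(W)-q\dep(W),\ r|W|)$ lexicographically, for $p,q,r\in\{0,1\}$ not all zero. With $r=0$, the choices $(p,q)=(1,0),(0,1),(1,1)$ give \textit{foremost}, \textit{latest}, and \textit{fastest} walks. With $r=1$, they give \textit{shortest foremost}, \textit{shortest latest}, and \textit{shortest fastest} walks, and $(p,q)=(0,0)$ gives \textit{shortest} walks. To fit them in the definition, order $\mathcal{C}=\mathcal{C}^F=\mathbb{Z}^2$ lexicographically and set
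\[
\gamma(e)=(-q\dep(e),r),\qquad (a,k)\oplus(a',k')=(a,k+k'),\qquad \tcf(e,(a,k))=(a+p\arr(e),k).
\]
The two maps above are then translations, and hence strictly increasing.

\medskip\noindent\textbf{Betweenness.} Let $R_s$ be the set of the nodes $t\ne s$ for which an $st$-walk exists. For $t\in R_s$, let $\sigma^*_{s,t}$ be the number of optimal $st$-walks, $\sigma^*_{s,e,t}$ the number of those that contain the edge $e$, and $\sigma^*_{s,u,t}$ the total number of occurrences of $u$ as an inner node in these $\sigma^*_{s,t}$ walks. The \textit{$s$-betweenness} of $e$ and the \textit{betweenness} of $u$ are
\[
b_{s,e}=\sum_{t\in R_s}\frac{\sigma^*_{s,e,t}}{\sigma^*_{s,t}}
\qquad\text{and}\qquad
b_u=\sum_{s\ne u}\ \sum_{t\in R_s}\frac{\sigma^*_{s,u,t}}{\sigma^*_{s,t}}.
\]
A walk from $s\neq u$ has $u$ as an inner node once for each of its edges in $D_u$, and so
\begin{equation}\label{eq:node}
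b_u=\sum_{s\ne u}\ \sum_{e\in D_u}b_{s,e}.
\end{equation}
For every criterion, these are the quantities that~\cite{BCV} computes (through its Algorithm~4 and the formula in its Fact~3). For the usual criteria other than latest, the target of an optimal walk is never an inner node, since stopping at the first visit would be strictly better. The terms with $t=u$ then vanish, and $b_u$ is the familiar sum over $s,t\ne u$. Section~\ref{sec:other} covers the alternative conventions for latest walks.

\medskip\noindent\textbf{Blocks.} We cut each list $D_v$ into \textit{blocks} greedily. If the first remaining edge departs at time $\tau$, then the next block consists of all the remaining edges that depart by time $\tau+\beta$, and we say that it \textit{starts} at $\tau$. (If $\beta=\infty$, the whole list is one block.) Given an edge $e$ with head $v$, a block of $D_v$ is \textit{early} if it starts strictly before $\arr(e)$, and \textit{late} otherwise.

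\begin{fact}\label{fact:blocks}
For any edge $e$, the set $X_e$ meets at most one early block, in a suffix of it, and at most one late block, in a prefix of it.
\end{fact}

\noindent\textbf{The two-way expansion.} A chain running forward along a block gives access to all its suffixes, and a chain running backward gives access to all its prefixes. Accordingly, the \textit{two-way expansion} of $G$ is the following static directed graph $H$. Its vertices are the temporal edges, two \textit{copies} $\rc{f}$ and $\lc{f}$ of each temporal edge $f$, and two \textit{terminals} $v^+$ and $v^-$ for each node $v$. Its arcs are:
\begin{itemize}
\item $(u^+,e)$ and $(e,v^-)$, for each edge $e$ with tail $u$ and head $v$;
\item $(\rc{f},f)$ and $(\lc{f},f)$, for each edge $f$;
\item $(\rc{f},\rc{g})$ and $(\lc{g},\lc{f})$, whenever $g$ immediately follows $f$ within a block;
\item $(e,\rc{f})$ and $(e,\lc{g})$, for each edge $e$, where $f$ is the first edge of the suffix and $g$ is the last edge of the prefix in Fact~\ref{fact:blocks} (if there is no such suffix or prefix, the corresponding arc is omitted).
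\end{itemize}
A criterion attaches a map $\varphi_{x,y}$ to each arc $(x,y)$:
\[
\varphi_{x,y}(c)=\begin{cases}
\gamma(y) & \text{if $x$ is a terminal,}\\
\tcf(x,c) & \text{if $y$ is a terminal,}\\
c\oplus\gamma(y) & \text{if $x$ is a copy of the edge $y$,}\\
c & \text{if $y$ is a copy.}
\end{cases}
\]
The domain is a one-element set $\{\bot\}$ in the first case and $\mathcal{C}$ in the others, so all these maps are strictly increasing. The \textit{cost} of a path starting at $s^+$ is obtained by applying the maps of its arcs to $\bot$, in order.

\begin{lemma}\label{lem:expansion}
The graph $H$ is acyclic, has $3M+2n$ vertices and at most $8M$ arcs, and can be built in time $O(M)$. For any $s,t\in V$, listing the temporal edges on a path is a bijection from the $s^+t^-$-paths of $H$ to the $st$-walks of $G$, and the cost of a path is the target cost of its walk.
\end{lemma}

\subsection{An example of two-way expansion}

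Let $\beta=4$, and let the edges $f_1,\dots,f_6$ leave a node $v$ at times $1,3,5,6,7,9$. The blocks are $f_1f_2f_3$ and $f_4f_5f_6$. An edge $e$ that reaches $v$ at time $3$ is extended by the edges departing in $[3,7]$, that is, by the suffix $f_2f_3$ and the prefix $f_4f_5$. It therefore has arcs to $\rc{f_2}$ and to $\lc{f_5}$ (see Figure~\ref{fig:example}). The lower chains run against time. This does no harm, because a chain only serves to select the next edge of the walk.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.5cm,y=1.15cm,>=stealth,every node/.style={inner sep=2.5pt}]
\foreach \k/\pos in {1/1,2/2,3/3,4/4.5,5/5.5,6/6.5}{
  \node[draw] (f\k) at (\pos,0) {$f_{\k}$};
  \node (r\k) at (\pos,1) {$\rc{f_{\k}}$};
  \node (l\k) at (\pos,-1) {$\lc{f_{\k}}$};
  \draw[->] (r\k) -- (f\k);
  \draw[->] (l\k) -- (f\k);
}
\foreach \k/\m in {1/2,2/3,4/5,5/6}{
  \draw[->] (r\k) -- (r\m);
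  \draw[->] (l\m) -- (l\k);
}
\node[draw] (e) at (0,0) {$e$};
\draw[->,thick,rounded corners] (e) -- (0,1.75) -- (2,1.75) -- (r2);
\draw[->,thick,rounded corners] (e) -- (0,-1.75) -- (5.5,-1.75) -- (l5);
\end{tikzpicture}
\caption{The part of $H$ at the node $v$, without terminals. There is exactly one path from $e$ to each of $f_2,f_3,f_4,f_5$, and none to $f_1$ or $f_6$.}
\label{fig:example}
\end{figure}

\section{Computing the betweenness}
\label{sec:algorithm}

By Lemma~\ref{lem:expansion}, it remains to count minimum-cost paths in a static acyclic graph. Algorithm~\ref{alg:main} does so with the two phases of Brandes' algorithm, neither of which refers to $\beta$.

\begin{algorithm}[ht]
\Input{$G=(V,E,\beta)$, a criterion, and $s\in V$}
\Output{$b_{s,e}$, for all $e\in E$}
Build $H$, delete the vertices not reachable from $s^+$, and sort the others topologically\;
$c[s^+]:=\bot$; $\sigma[s^+]:=1$\;
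\ForEach{vertex $y\neq s^+$, in topological order}{\label{line:fstart}
  $c[y]:=\min\{\varphi_{x,y}(c[x]) : (x,y)\text{ is an arc}\}$; mark as \textit{tight} the arcs attaining the minimum\;
  $\sigma[y]:=\sum_{x:\,(x,y)\text{ tight}}\sigma[x]$\label{line:fend}\;
}
\ForEach{vertex $x$, in reverse topological order}{\label{line:bstart}
  \textbf{if} $x=t^-$ for some $t\ne s$ \textbf{then} $\rho[x]:=1/\sigma[x]$ \textbf{else} $\rho[x]:=\sum_{y:\,(x,y)\text{ tight}}\rho[y]$\label{line:bend}\;
}
\textbf{return} $\sigma[e]\,\rho[e]$ for each $e\in E$ (or $0$, if $e$ was deleted)\;
\caption{The $s$-betweenness of all temporal edges}
\label{alg:main}
\end{algorithm}

\medskip\noindent\textbf{Forward phase (lines~\ref{line:fstart}--\ref{line:fend}).} For each vertex $y$, we compute the minimum cost $c[y]$ of an $s^+y$-path and the number $\sigma[y]$ of the $s^+y$-paths with this cost. These turn out to be the paths made of tight arcs. The terminals are treated like any other vertex, so this phase also yields $\sigma^*_{s,t}=\sigma[t^-]$.

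\medskip\noindent\textbf{Backward phase (lines~\ref{line:bstart}--\ref{line:bend}).} Each target $t$ receives the weight $1/\sigma^*_{s,t}$, and the weights are summed backward along the tight arcs. Thus $\sigma[e]$ accounts for the part of an optimal walk up to $e$, and $\rho[e]$ for the part after $e$.

\begin{theorem}\label{thm:main}
Let $G=(V,E,\beta)$ be a temporal graph with $\beta\le\infty$, and fix any criterion. For every $s\in V$, Algorithm~\ref{alg:main} returns all the values $b_{s,e}$ in time and space $O(M)$. Consequently, the betweenness of all nodes can be computed in time $O(nM)$ and space $O(n+M)$.
\end{theorem}

The proof is in Appendix~\ref{sec:proofs2}. When $\beta=\infty$, shortest and shortest foremost walks between distinct nodes repeat no node, because removing a closed subwalk saves edges and does not delay the arrival. The theorem therefore also covers these two measures when they are defined through paths.

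\section{Computing other betweennesses}
\label{sec:other}

Theorem~\ref{thm:main} already applies to every criterion. We add two variants that are mentioned in~\cite{BCV}.

\medskip\noindent\textbf{Node-dependent waiting times.} Suppose that the waiting time at $v$ must lie in an interval $[\alpha_v,\beta_v]$ with $0\le\alpha_v\le\beta_v$. In the definitions of $X_e$ and of the (early and late) blocks of $D_v$, replace $\arr(e)$ by $\arr(e)+\alpha_v$ and $\beta$ by $\beta_v-\alpha_v$. The proofs apply with the same substitution.

\medskip\noindent\textbf{Other conventions for latest walks.} A latest walk may enter its target several times. The written definitions of~\cite{BCV} then differ in two ways from what its algorithm computes: they drop the terms $t=u$ from $b_u$, and they count a walk in $\sigma^*_{s,t}$ once for each time it enters $t$. The latest node betweenness can be computed within the same bounds under these conventions too.

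Replace each edge $(u,v,\tau,\lambda)$ by $(v,u,Z-\tau-\lambda,\lambda)$, where $Z$ is the largest arrival time. This swaps and reverses the two input lists, preserves waiting times, and turns the latest $st$-walks into the foremost $ts$-walks, with the same inner nodes. The foremost betweenness of the new graph is thus the latest betweenness of $G$, summed over $s,t\ne u$. To change the denominators as well, consider the run from the source $t$ in the new graph. Let $\mu[y]$ be the total number of occurrences of edges with tail $t$ on the $t^+y$-paths made of tight arcs. Then $\mu[y]$ is the sum of $\mu[x]$ over the tight arcs $(x,y)$, plus $\sigma[y]$ if $y$ is an edge with tail $t$. It suffices to compute $\mu$ in the forward phase and to use $1/\mu[x]$ instead of $1/\sigma[x]$ in line~\ref{line:bend}.

\section{Further research}

We have not implemented Algorithm~\ref{alg:main}, and an experimental comparison with~\cite{BCV} would be informative. The expansion has three vertices per temporal edge, but it can be built and sorted once for all sources and criteria. Moreover, $\sigma$ and $\rho$ are computed without subtraction, which may avoid the numerical problems reported in~\cite{BCV} for the restless backward phase. It would also be natural to use Lemma~\ref{lem:expansion} to transfer other algorithms for acyclic graphs to restless walks.

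\appendix
\part*{Appendix}

\section{Proofs of Section~\ref{sec:preliminaries}}
\label{sec:proofs1}

\paragraph{Proof of Fact~\ref{fact:blocks}}
Let $v$ be the head of $e$ and let $a=\arr(e)$, so that $X_e$ consists of the edges of $D_v$ departing in $[a,a+\beta]$. The early blocks precede the late ones.

All the edges of an early block depart by time $a+\beta$, so those in $X_e$ form a suffix. If the next block is also early, this suffix is empty, because the edges of a block depart before the next block starts. Hence only the last early block can meet $X_e$.

All the edges of a late block depart at time $a$ or later, so those in $X_e$ form a prefix. If the previous block is also late, this prefix is empty, because consecutive blocks start more than $\beta$ apart. Hence only the first late block can meet $X_e$.\qed

\paragraph{Proof of Lemma~\ref{lem:expansion}}
The copies induce disjoint directed chains, two for each block. If we start from $\rc{f}$ and stop at the first temporal edge we meet, we can reach precisely the edges of the block suffix that begins with $f$, each in one way. The same holds for $\lc{g}$ and the block prefix that ends with $g$. By Fact~\ref{fact:blocks}, $X_e$ is the disjoint union of the suffix and the prefix to which $e$ is attached. Therefore:
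\begin{quote}
$(*)$ one can go from an edge $e$ to an edge $f$ through copies alone if and only if $f$ extends $e$, and in that case there is exactly one way to do so.
\end{quote}

Terminals are sources or sinks, so a cycle of $H$ contains none of them, and it cannot consist of copies alone. By $(*)$, the departure times of its temporal edges would strictly increase all around it. Hence $H$ is acyclic.

An $s^+t^-$-path goes from $s^+$ to an edge with tail $s$, then from edge to edge through copies, and finally from an edge with head $t$ to $t^-$. By $(*)$, its temporal edges $e_1,\dots,e_k$ form an $st$-walk, and every $st$-walk comes from exactly one path. The first arc of the path produces $\gamma(e_1)$, the arc entering $e_i$ applies $c\mapsto c\oplus\gamma(e_i)$ for $i\ge2$, the last arc applies $\tcf(e_k,\cdot)$, and the other arcs change nothing. The cost of the path is thus the target cost of the walk.

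Each of the four kinds of arcs has at most $2M$ members. To build them, distribute the two input lists by node, which gives each $D_v$ and the edges entering each $v$ in order of arrival. One scan of $D_v$ gives its blocks. As $e$ runs through the edges entering $v$, both ends of $[\arr(e),\arr(e)+\beta]$ are non-decreasing. Two pointers that only advance in $D_v$ therefore find the first edge $f$ and the last edge $g$ of each non-empty $X_e$. We add $(e,\rc{f})$ if the block of $f$ is early, and $(e,\lc{g})$ if the block of $g$ is late. The total time is $O(M)$.\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proofs2}

We work in the part of $H$ reachable from $s^+$. By Lemma~\ref{lem:expansion}, this part contains $t^-$, for $t\neq s$, exactly when $t\in R_s$, and every edge $e$ outside it has $b_{s,e}=0$. Call a path \textit{tight} if all its arcs are tight.

We claim that every $s^+y$-path $P$ has cost at least $c[y]$, with equality if and only if $P$ is tight. This is clear if $P$ has no arcs. Otherwise, $P$ is a path $P'$ followed by an arc $(x,y)$, and by induction on the number of arcs
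\[
\mathrm{cost}(P)=\varphi_{x,y}(\mathrm{cost}(P'))\ \succeq\ \varphi_{x,y}(c[x])\ \succeq\ c[y].
\]
Since $\varphi_{x,y}$ is strictly increasing, the first inequality is an equality exactly when $\mathrm{cost}(P')=c[x]$, that is, when $P'$ is tight. The second is an equality exactly when $(x,y)$ is tight. This proves the claim. Every vertex $y\ne s^+$ has a tight incoming arc, and following such arcs backward gives a tight $s^+y$-path. Hence the minimum-cost $s^+y$-paths are precisely the tight ones. By Lemma~\ref{lem:expansion}, the optimal $st$-walks correspond bijectively to the tight $s^+t^-$-paths.

Let $N(x,y)$ be the number of tight $xy$-paths, with $N(x,x)=1$. Classifying paths by their last arc gives $\sigma[y]=N(s^+,y)$, and in particular $\sigma[t^-]=\sigma^*_{s,t}$. Classifying them by their first arc gives $\rho[x]=\sum_{t\in R_s}N(x,t^-)/\sigma^*_{s,t}$. As $H$ is acyclic, the tight $s^+t^-$-paths through $e$ are exactly the concatenations of a tight $s^+e$-path with a tight $et^-$-path. Thus
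\[
\sigma[e]\,\rho[e]=\sum_{t\in R_s}\frac{N(s^+,e)\,N(e,t^-)}{\sigma^*_{s,t}}=\sum_{t\in R_s}\frac{\sigma^*_{s,e,t}}{\sigma^*_{s,t}}=b_{s,e}.
\]

The graph $H$ has size $O(M)$ and is built in time $O(M)$. The search from $s^+$, the topological sort, and the two phases each spend constant time and space per vertex and per arc. Finally, we run the algorithm from each of the $n$ sources, reusing the same space, and add up the results according to~\eqref{eq:node}. This gives all the values $b_u$ in time $O(nM)$ and space $O(n+M)$.\qed

\begin{thebibliography}{99}

\bibitem{Bannach}
M.~Bannach, F.~A. Marwitz, and T.~Tantau.
Faster graph algorithms through DAG compression.
In \textit{Proc.\ STACS}, 2024.

\bibitem{Bentert}
M.~Bentert, A.-S. Himmel, A.~Nichterlein, and R.~Niedermeier.
Efficient computation of optimal temporal walks under waiting-time constraints.
\textit{Applied Network Science}, 5, 2020. arXiv:1909.01152.

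\bibitem{Brandes}
U.~Brandes.
A faster algorithm for betweenness centrality.
\textit{Journal of Mathematical Sociology}, 25(2):163--177, 2001.

\bibitem{BCV}
F.~Brunelli, P.~Crescenzi, and L.~Viennot.
Making temporal betweenness computation faster and restless.
arXiv:2501.12708, 2025.

\bibitem{BV}
F.~Brunelli and L.~Viennot.
Minimum-cost temporal walks under waiting-time constraints in linear time.
arXiv:2211.12136, 2022.

\bibitem{Buss}
S.~Bu\ss, H.~Molter, R.~Niedermeier, and M.~Rymar.
Algorithmic aspects of temporal betweenness.
In \textit{Proc.\ KDD}, 2020. Full version: arXiv:2006.08668.

\bibitem{Casteigts}
A.~Casteigts, A.-S. Himmel, H.~Molter, and P.~Zschoche.
Finding temporal paths under waiting time constraints.
\textit{Algorithmica}, 83(9):2754--2802, 2021.

\bibitem{Feder}
T.~Feder and R.~Motwani.
Clique partitions, graph compression and speeding-up algorithms.
\textit{Journal of Computer and System Sciences}, 51(2):261--272, 1995.

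\bibitem{Freeman}
L.~C. Freeman.
A set of measures of centrality based on betweenness.
\textit{Sociometry}, 40(1):35--41, 1977.

\bibitem{GilWerman}
J.~Gil and M.~Werman.
Computing 2-D min, median, and max filters.
\textit{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 15(5):504--507, 1993.

\bibitem{Kivela}
M.~Kivel\"a, J.~Cambe, J.~Saram\"aki, and M.~Karsai.
Mapping temporal-network percolation to weighted, static event graphs.
\textit{Scientific Reports}, 8:12357, 2018.

\bibitem{Maslen}
D.~K. Maslen and D.~N. Rockmore.
How to compute a moving sum.
arXiv:2509.00537, 2025.

\bibitem{Naima}
M.~Naima.
Temporal betweenness centrality on shortest walks variants.
\textit{Applied Network Science}, 10(1):11, 2025. arXiv:2305.01080.

\bibitem{Rymar}
M.~Rymar, H.~Molter, A.~Nichterlein, and R.~Niedermeier.
Towards classifying the polynomial-time solvability of temporal betweenness centrality.
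\textit{Journal of Graph Algorithms and Applications}, 27(3):173--194, 2023.

\bibitem{vanHerk}
M.~van Herk.
A fast algorithm for local minimum and maximum filters on rectangular and octagonal kernels.
\textit{Pattern Recognition Letters}, 13(7):517--521, 1992.

\bibitem{Wu}
H.~Wu, J.~Cheng, Y.~Ke, S.~Huang, Y.~Huang, and H.~Wu.
Efficient algorithms for temporal path computation.
\textit{IEEE Transactions on Knowledge and Data Engineering}, 28(11):2927--2942, 2016.

\bibitem{Zhang}
T.~Zhang et al.
Efficient exact and approximate betweenness centrality computation for temporal graphs.
In \textit{Proc.\ ACM Web Conference}, 2024. doi:10.1145/3589334.3645438.

\end{thebibliography}

\end{document}
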